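\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{The Kodaira Dimension of Deligne--Lusztig Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Kodaira dimension of the Deligne--Lusztig varieties of a simple, simply connected group over $\mathbb{F}_q$, for an arbitrary element of the Weyl group. When $q$ is at least the Coxeter number, we prove that every Deligne--Lusztig variety in a full or partial flag variety is either separably uniruled or of general type, and we decide which by a condition on simple roots. When $q\geq 3$, we prove that all the Deligne--Lusztig varieties in the basic affine space are of general type. Neither bound on $q$ can be lowered in general. For Coxeter elements we compute the Kodaira dimension over every finite field. The proofs rest on discrepancy estimates along the boundary of the Bott--Samelson compactification.
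\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Statement of the Result}

The varieties introduced by Deligne--Lusztig \cite{DL} occur in several subjects:
\begin{itemize}
\item the representation theory of finite reductive groups \cite{DL,LusCox},
\item the basic loci of Shimura varieties \cite{VW,GH},
\item curves and surfaces with many rational points \cite{JPH,Rod}.
\end{itemize}

Let $G$ be a simple, simply connected group over $k=\overline{\mathbb{F}}_p$, with Coxeter number $h$, and let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure. The Suzuki and Ree endomorphisms are also allowed, with $q\geq 2$ defined in Section \ref{sec:groups}. Fix an $F$-stable Borel subgroup $B=TU$ with $T$ an $F$-stable maximal torus. Let $W$ be the Weyl group, $\Pi$ the set of simple roots, $\rho$ the sum of the fundamental weights, and $\sigma$ the permutation of the roots induced by $F$. An element $w\in W$ with a representative $\dot w$ defines
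\begin{align*}
X(w)&:=\{gB\in G/B\mid g^{-1}F(g)\in BwB\},\\
Y(\dot w)&:=\{gU\in G/U\mid g^{-1}F(g)\in U\dot wU\}.
\end{align*}
For a subset $I\subset\Pi$ with $w\sigma(I)=I$, it also defines
$$X_I(w):=\{gP_I\in G/P_I\mid g^{-1}F(g)\in P_IwP_{\sigma(I)}\},$$
where $P_I$ is the standard parabolic subgroup. Thus $X_\emptyset(w)=X(w)$. These varieties are smooth of dimension $\ell(w)$. The components of each of them are isomorphic, so each has a Kodaira dimension $\kappa$ (Definition \ref{def:kappa}).

To our knowledge, $\kappa$ was known only for curves, surfaces and some special families (see Section \ref{sec:earlier}). In this paper we treat every $w$. The answer for $X_I(w)$ depends on the following notion. A \emph{negative chain} of $w$ is a sequence of simple roots $(\gamma_0,\dots,\gamma_m)$, with $m\geq 0$, such that
$$(w\sigma)^{-1}(\gamma_0)<0,\qquad w\sigma(\gamma_i)=\gamma_{i+1}\quad(0\leq i<m),\qquad w\sigma(\gamma_m)<0.$$

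\begin{theorem}\label{thm:main}
Let $w\in W$, and let $I\subset\Pi$ satisfy $w\sigma(I)=I$.
\begin{enumerate}
\item If $w$ has a negative chain, then $X_I(w)$ is separably uniruled and has Kodaira dimension $-\infty$. If $w$ has no negative chain and $q\geq h$, then $X_I(w)$ is of general type.
\item If $q\geq 3$, then $Y(\dot w)$ is of general type.
\item \textup{(Theorem \ref{thm:cox})} Suppose that $w$ is a Coxeter element, that is, a product of simple reflections with one factor from each $\sigma$-orbit. Let $\lambda$ be the rational weight with $F^*\lambda-w\lambda=F^*\rho-\rho$, and let $b$ be the minimum of $\pair{\lambda}{\beta^\vee}$ over the positive roots $\beta$ with $w\beta<0$. Then, for every $q$,
$$\kappa(X(w))=\begin{cases}-\infty& b<1\\ 0& b=1\\ \ell(w)& b>1.\end{cases}$$
\end{enumerate}
\end{theorem}

The first part also applies to the variety attached to an arbitrary double coset.

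\begin{corollary}\label{cor:partial}
Given $J\subset\Pi$ and $v\in W$, let
$$X_J[v]:=\{gP_J\in G/P_J\mid g^{-1}F(g)\in P_JvP_{\sigma(J)}\}.$$
Let $v'$ be the longest element of $W_JvW_{\sigma(J)}$ and $w$ the shortest element of $W_Jv'$. If $w$ has a negative chain, then $X_J[v]$ is separably uniruled. If it has none and $q\geq h$, then $X_J[v]$ is of general type.
\end{corollary}

\begin{remark}
The two bounds on $q$ cannot be lowered in general. For the unitary form of $SL_n$ with $n\geq 3$, the Fermat hypersurface $\sum x_i^{q+1}=0$ in $\mathbb{P}^{n-1}$ has the form $X_J[v]$, with $J$ and $v$ independent of $q$. It is of general type exactly when $q\geq n=h$, and it has Kodaira dimension $0$ when $q=h-1$. For $SL_2$ and $w\neq 1$, the variety $Y(\dot w)$ is the curve $xy^q-x^qy=1$, which has genus $1$ when $q=2$.
\end{remark}

\begin{remark}
Two ranges are left open. One is $Y(\dot w)$ for $q=2$. The other is $X_I(w)$ for $q<h$, when $w$ has no negative chain and part (3) does not apply. For a given root system these are finitely many varieties. Example \ref{ex:SLn} shows that even for Coxeter elements no bound independent of the rank can replace $h$ in part (1).
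\end{remark}

\subsection{Outline of the Argument}

A reduced expression of $w$ gives a smooth compactification $\overline X$ of $X(w)$. Its boundary $D=\sum D_j$ is indexed by the positive roots $\beta_j$ with $w\beta_j<0$. Write $\cL_0(\lambda)$ for the line bundle on $\overline X$ attached to a weight $\lambda$. Then
$$K_{\overline X}+D=\cL_0(F^*\rho-\rho),\qquad \cL_0(F^*\lambda-w\lambda)=\sum_j\pair{\lambda}{\beta_j^\vee}D_j.$$
The log canonical class is therefore always big, and the problem is to remove the poles along $D$. For $X(w)$ it is enough to find a weight $\lambda$ such that
\begin{equation}\label{eq:intro}
\pair{\lambda}{\beta_j^\vee}\geq 1\text{ for all }j,\qquad F^*(\rho-\lambda)+w\lambda-\rho\text{ is strictly dominant.}
\end{equation}
We solve \eqref{eq:intro} when $q\geq h$ and there is no negative chain. When there is a negative chain, we use it to construct a rational curve through every point of $X(w)$.

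The covering $Y(\dot w)\to X(w)$ ramifies along $D$, which makes the canonical class larger. However, the normalization of $\overline X$ in $Y(\dot w)$ is singular in general, so the poles have to be checked along every divisor over it. Such a divisor has orders $m_j$ along the $D_j$, and these satisfy
$$\sum_j m_j\beta_j^\vee\in (F-w^{-1})\Lambda^\vee,$$
where $\Lambda^\vee$ is the coroot lattice. If $q\geq 3$ and the $m_j$ are not all zero, this forces $\sum m_j\geq 3$, except for the group $G_2$ over $\mathbb{F}_3$. We then produce log pluricanonical forms which vanish to sufficient order along $D$, using vector fields on $G/B\times G/B$.

\subsection{Curves, Surfaces and Coxeter Elements}\label{sec:earlier}

The Deligne--Lusztig curves in $G/B$ are open subsets of the projective line and of the Hermitian, Suzuki and Ree curves \cite{LusCox,JPH}. Rodier \cite{Rod} studied the surfaces and their canonical classes. S.~H.~Hansen \cite{Han} computed the canonical bundle of $\overline X$, found a family with ample canonical bundle having one member in each dimension, and deduced that $\overline X$ need not be Frobenius split. G\"ortz--Schr\"oer \cite{GS} write the canonical divisor as a combination of the boundary divisors and study the case where no coefficient is positive. Part (3) of Theorem \ref{thm:main} says that for Coxeter elements the sign of the smallest coefficient determines $\kappa$ in every dimension.

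\subsection{The Affineness Criterion}

Deligne--Lusztig \cite[Section 9]{DL} used the divisors $\sum\pair{\lambda}{\beta_j^\vee}D_j$ to prove that $X(w)$ is affine when $q$ is large compared with $h$. The use of the auxiliary weight $\lambda$ in \eqref{eq:intro} is taken from their argument. Their inequalities can be solved for every $w$ once $q$ is large, whereas \eqref{eq:intro} has no solution for any $q$ if $w$ has a negative chain.

\subsection{Further Related Work}

Bonnaf\'e--Rouquier \cite{BR} described the normalization of $\overline X$ in $Y(\dot w)$. Lemma \ref{lem:lattice} is a valuative form of the monodromy computation in \cite[Section 9]{DL} and \cite{BR}. The passage from $X_J[v]$ to $X_I(w)$ is due to B\'edard \cite{Bed} and Lusztig \cite{LusPar}, and we reprove the part that we need. In positive characteristic a variety of general type can be inseparably unirational, as Shioda \cite{Shi} showed for Fermat surfaces. Hence the word ``separably'' is needed for the two cases of Theorem \ref{thm:main}(1) to exclude each other.

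\subsection{The Plan of the Paper}

Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:proof}, and part (3) in Section \ref{sec:cox}. The remaining sections contain the following.
\begin{description}
\item[Section \ref{sec:DL}] the notation and the basic properties of Deligne--Lusztig varieties;
\item[Section \ref{sec:BS}] line bundles on Bott--Samelson varieties;
\item[Section \ref{sec:forms}] pluricanonical forms in positive characteristic;
\item[Section \ref{sec:chains}] the rational curves and the weight $\lambda$;
\item[Appendix \ref{sec:app}] an estimate in the coroot lattice.
\end{description}

\section{Deligne--Lusztig Varieties}\label{sec:DL}

In this section we fix the notation and recall the facts from \cite{DL,St} which will be used later.

\subsection{Groups and Roots}\label{sec:groups}

Let $F$ be an endomorphism of $G$, some power of which is a Frobenius endomorphism. Let $\Phi\supset\Phi^+\supset\Pi$ be the roots, the roots of $B$ and the simple roots. Since $G$ is simply connected, the character lattice of $T$ has the fundamental weights $\omega_\alpha$ as a basis, and the cocharacter lattice is the coroot lattice $\Lambda^\vee$. The \emph{height} of $y\in\Lambda^\vee$ is $\hgt(y):=\pair{\rho}{y}$. The highest coroot has height $h-1$.

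The permutation $\sigma$ of $\Phi$ is defined by $F(U_\alpha)=U_{\sigma(\alpha)}$, and it preserves $\Phi^+$ and $\Pi$. There are powers $q_\alpha$ of $p$ with $F(\alpha^\vee)=q_\alpha\,\sigma(\alpha)^\vee$. Writing $F^*\lambda:=\lambda\circ F$, we have
\begin{equation}\label{eq:F}
\pair{F^*\lambda}{\alpha^\vee}=q_\alpha\pair{\lambda}{\sigma(\alpha)^\vee}.
\end{equation}
We set $q:=\min_{\alpha\in\Pi}q_\alpha$. By \cite[Section 11]{St} there are two cases:
\begin{itemize}
\item the \emph{Frobenius case}, where all $q_\alpha$ equal $q$ and $F=q\sigma$ on $\Lambda^\vee$, with $\sigma$ a diagram automorphism;
\item the \emph{Suzuki--Ree case}, where the $q_\alpha$ take the values $q$ and $pq$, and $F$ multiplies lengths in $\Lambda^\vee\otimes\mathbb{R}$ by $q\sqrt p$.
\end{itemize}
We assume throughout that $q\geq 2$. This excludes only ${}^2B_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$, and it implies that the differential of $F$ is zero.

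\subsection{Relative Positions}

Let $\cB:=G/B$ and $\cP_J:=G/P_J$, with the projection $\pi_J:\cB\to\cP_J$. It is locally trivial in the Zariski topology. Let
$$\cO(w):=\{(gB,g'B)\mid g^{-1}g'\in BwB\}\subset\cB\times\cB.$$
We write $x\xrightarrow{w}x'$ when $(x,x')\in\cO(w)$. Thus $X(w)$ is the set of $x$ with $x\xrightarrow{w}F(x)$.

\begin{lemma}\label{lem:immersion}
Suppose that $w^{-1}(J)\subset\Phi^+$.
\begin{enumerate}
\item The map $\pi_J\times\mathrm{id}:\cO(w)\to\cP_J\times\cB$ is a locally closed immersion. Its image consists of the pairs $(gP_J,g'B)$ with $g^{-1}g'\in P_JwB$.
\item If $J':=w^{-1}(J)$ is contained in $\Pi$, then $P_JwB=P_JwP_{J'}$.
\item The map $\pi_J:X(w)\to\cP_J$ is unramified.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is a map of $G$-homogeneous bundles over the second factor $\cB$. On a fiber it is $Bw^{-1}B/B\to\cP_J$. This is an isomorphism onto a Schubert cell, as $w^{-1}$ is the shortest element of $w^{-1}W_J$. Part (2) follows from $W_JwW_{J'}=W_Jw$ and the Bruhat decomposition. By (1), the map $x\mapsto(\pi_J(x),F(x))$ is an immersion of $X(w)$. Its second component has zero differential, which gives (3).
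\end{proof}

\subsection{Components and Coverings}

The Lang map $g\mapsto g^{-1}F(g)$ is a Galois \'etale covering of $G$ with group $G^F$. The double cosets which define $X_I(w)$, $X_J[v]$ and $Y(\dot w)$ are smooth and irreducible. Hence these varieties are smooth, and $G^F$ permutes the components of each of them transitively. The projection $Y(\dot w)\to X(w)$ is finite, \'etale and surjective \cite[Section 1]{DL}.

\begin{lemma}\label{lem:etale}
If $w\sigma(I)=I$, then $\pi_I:X(w)\to X_I(w)$ is \'etale and surjective.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:immersion}, both varieties have dimension $\ell(w)$ and the map is unramified. Hence it is \'etale. Let $P_I=L_IU_I$ be the standard Levi decomposition. Then $l\mapsto\dot wF(l)\dot w^{-1}$ preserves $L_I$, and $P_IwP_{\sigma(I)}=U_IL_I\dot wF(U_I)$. By the Lang--Steinberg theorem for $L_I$, every point of $X_I(w)$ has a representative $g$ with $g^{-1}F(g)\in U_I\dot wF(U_I)$. For this $g$ we have $gB\in X(w)$.
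\end{proof}

\section{Line Bundles on Bott--Samelson Varieties}\label{sec:BS}

In this section we collect the identities between divisor classes on which the proofs depend. We write line bundles additively, and identities with rational coefficients are meant in $\mathrm{Pic}\otimes\mathbb{Q}$.

\subsection{The Variety $\cZ$}

Fix a reduced expression $w=s_1\cdots s_\ell$, where $s_j$ is the reflection in $\alpha_j\in\Pi$. The positive roots made negative by $w$ are
$$\beta_j:=s_\ell\cdots s_{j+1}(\alpha_j),\qquad 1\leq j\leq \ell.$$

\begin{definition}
The Bott--Samelson variety is
$$\cZ:=\{(x_0,\dots,x_\ell)\in\cB^{\ell+1}\mid \pi_{\{\alpha_j\}}(x_{j-1})=\pi_{\{\alpha_j\}}(x_j)\text{ for all }j\},$$
with projections $p_j:\cZ\to\cB$. We set $D_j:=\{x_{j-1}=x_j\}$ and $D:=\sum D_j$. For a weight $\lambda$, we set $\cL(\lambda):=G\times^Bk_{-\lambda}$ and $\cL_j(\lambda):=p_j^*\cL(\lambda)$.
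\end{definition}

The map $p_\ell$ is a tower of $\mathbb{P}^1$-bundles, and $D$ is a divisor with relative simple normal crossings. We write $\omega_{\cZ/\cB}$ for the relative canonical bundle of $p_\ell$. The map $(p_0,p_\ell)$ identifies $\cZ\setminus D$ with $\cO(w)$.

If $\pair{\lambda}{\alpha^\vee}=0$ for all $\alpha\in J$, then $\cL(\lambda)$ descends to $\cP_J$, and we use the same symbol for the descended bundle. It is ample on $\cP_J$ if $\pair{\lambda}{\alpha^\vee}>0$ for all $\alpha\in\Pi\setminus J$.

\begin{proposition}[{\cite[Section 9]{DL} and \cite{Ram}}]\label{prop:classes}
For every weight $\lambda$, we have
\begin{align}
\cL_j(\lambda)-\cL_{j-1}(s_j\lambda)&=\pair{\lambda}{\alpha_j^\vee}D_j,\label{eq:step}\\
\cL_\ell(\lambda)-\cL_0(w\lambda)&=\sum_j\pair{\lambda}{\beta_j^\vee}D_j,\label{eq:total}\\
\omega_{\cZ/\cB}&=\cL_\ell(\rho)-\cL_0(\rho)-D.\label{eq:omega}
\end{align}
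\end{proposition}

\begin{proof}
We recall the proof in order to fix the signs. It suffices to check \eqref{eq:step} on fundamental weights. If $\alpha\neq\alpha_j$, then $\cL(\omega_\alpha)$ descends to $\cP_{\{\alpha_j\}}$ and both sides vanish. The map $\pi_{\{\alpha_j\}}$ is the projectivization of a rank $2$ bundle, with tautological quotient $\cL(\omega_{\alpha_j})$ and tautological subbundle $\cL(s_j\omega_{\alpha_j})$. The natural map from the subbundle at $x_{j-1}$ to the quotient at $x_j$ has divisor $D_j$. This proves \eqref{eq:step}.

Applying \eqref{eq:step} to $s_{j+1}\cdots s_\ell\lambda$ and summing over $j$ gives \eqref{eq:total}. The $\mathbb{P}^1$-bundle which forgets $x_{j-1}$ has relative tangent bundle $\cL_{j-1}(\alpha_j)$. By \eqref{eq:step} for $\lambda=\rho$, this equals $D_j-\cL_j(\rho)+\cL_{j-1}(\rho)$. Summing over $j$ gives \eqref{eq:omega}.
\end{proof}

\begin{lemma}\label{lem:normal}
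The line bundle $\cN:=\cL_0(\rho)+\cL_\ell(\rho)-D$ is generated by its global sections at every point of $\cZ\setminus D$.
\end{lemma}

\begin{proof}
Let $f:=(p_0,p_\ell)$ and $c:=2\dim\cB-\dim\cZ$. Since $\omega_\cB=\cL(-2\rho)$, formula \eqref{eq:omega} gives
$$\cN=\mathcal{H}om(\det T_\cZ,\ f^*\det T_{\cB\times\cB}).$$
Any $c$ vector fields $\xi_1,\dots,\xi_c$ on $\cB\times\cB$ define a section $\tau\mapsto df(\tau)\wedge\xi_1\wedge\dots\wedge\xi_c$ of this bundle. At a point outside $D$, the map $df$ is injective. As $T_{\cB\times\cB}$ is globally generated, we can choose the $\xi_i$ to span a complement of its image there.
\end{proof}

\subsection{The Compactification of $X(w)$}

Let $\overline X\subset\cZ$ be the closed subscheme where $p_\ell=F\circ p_0$.

\begin{proposition}[{\cite[Section 9]{DL} and \cite{Han}}]\label{prop:Xbar}
The scheme $\overline X$ is smooth and projective of dimension $\ell$. The divisor $D$ restricts to a simple normal crossing divisor with complement $X(w)$. On $\overline X$ we have $\cL_\ell(\lambda)=\cL_0(F^*\lambda)$, and
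\begin{equation}\label{eq:Xbar}
K_{\overline X}+D=\cL_0(F^*\rho-\rho),\qquad \cL_0(F^*\lambda-w\lambda)=\sum_j\pair{\lambda}{\beta_j^\vee}D_j.
\end{equation}
\end{proposition}

\begin{proof}
Since $dF=0$, the local equations of $\overline X$ have the same differentials as the equations of a fiber of $p_\ell$. Hence $\overline X$ is smooth, it is transverse to all strata of $D$, and its tangent bundle is the restriction of the relative tangent bundle of $p_\ell$. Now \eqref{eq:Xbar} follows from \eqref{eq:total} and \eqref{eq:omega}.
\end{proof}

\section{Pluricanonical Forms in Positive Characteristic}\label{sec:forms}

In this section we recall a definition of the Kodaira dimension which does not need a resolution of singularities (compare \cite{Luo,Abr}).

\subsection{Regular Forms}

Let $L$ be the function field of a $d$-dimensional variety over $k$. A \emph{divisorial valuation ring} of $L$ is the local ring $R$ of a prime divisor on a normal variety with function field $L$. As $k$ is perfect, $\Omega^1_{R/k}$ is free of rank $d$.

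\begin{definition}\label{def:kappa}
An element of $(\Omega^d_{L/k})^{\otimes N}$ is \emph{regular at $R$} if it lies in $(\Omega^d_{R/k})^{\otimes N}$. It is \emph{regular} if it is regular at every divisorial valuation ring. The regular forms for all $N\geq 0$ make up a graded $k$-algebra. The \emph{Kodaira dimension} $\kappa(L)$ is $-\infty$ if this algebra is $k$, and is its transcendence degree minus $1$ otherwise. We say that $L$ is \emph{of general type} if $\kappa(L)=d$.
\end{definition}

We use the same terms for a variety with function field $L$. If $V$ is a smooth proper model of $L$, the valuative criterion shows that the regular forms are the sections of $NK_V$. Thus Definition \ref{def:kappa} agrees with the usual one. A variety $V$ is \emph{separably uniruled} if there is a dominant, generically \'etale rational map $V'\times\mathbb{P}^1\dashrightarrow V$.

\begin{lemma}\label{lem:uniruled}
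A separably uniruled variety has Kodaira dimension $-\infty$.
\end{lemma}

\begin{proof}
Let $L'/L$ be a finite separable extension. A divisorial valuation ring of $L'$ meets $L$ in a divisorial valuation ring, by Zariski's characterization of such rings \cite[Lemma 2.45]{KM}. Hence a nonzero regular form of $L$ pulls back to a nonzero regular form of $L'$. If $V'$ is smooth, then $V'\times\mathbb{P}^1$ has no nonzero pluricanonical form of degree $N>0$, because its canonical bundle has degree $-2$ on the fibers.
\end{proof}

\subsection{Logarithmic Forms on a Covering}

\begin{lemma}\label{lem:log}
Let $V$ be smooth and proper, with a simple normal crossing divisor $D=\sum D_j$. Let $R$ be a divisorial valuation ring of a finite separable extension of $k(V)$, and let $m_j$ be the order of the pullback of $D_j$ to $\operatorname{Spec}R$. Let $\omega$ be a section of $N(K_V+D)-\sum n_jD_j$. Then $\omega$ is regular at $R$ if all $m_j$ vanish, or if $\sum n_jm_j\geq N$.
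\end{lemma}

\begin{proof}
In the first case $\operatorname{Spec}R$ maps to $V\setminus D$, where $\omega$ is a pluricanonical form. In general, let $t$ be a uniformizer of $R$. A local equation $z$ of $D_j$ pulls back to $ut^{m_j}$ with $u$ a unit, and then $dz/z=du/u+m_j\,dt/t$. Hence a local generator of $K_V+D$ pulls back into $t^{-1}\Omega^d_{R/k}$. Therefore $\omega$ has order at least $\sum n_jm_j-N$.
\end{proof}

\section{Chains of Simple Roots}\label{sec:chains}

In this section we write $\psi:=w\sigma$. A \emph{chain} is a sequence of simple roots $(\gamma_0,\dots,\gamma_m)$ with $\psi(\gamma_i)=\gamma_{i+1}$ for $i<m$, such that neither $\psi^{-1}(\gamma_0)$ nor $\psi(\gamma_m)$ is simple. Its members are distinct. The set $\Pi$ is the disjoint union of the chains and of the $\psi$-orbits contained in $\Pi$. A chain is negative when both $\psi^{-1}(\gamma_0)$ and $\psi(\gamma_m)$ are negative. We will prove the following two propositions.

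\begin{proposition}\label{prop:curves}
If $w$ has a negative chain, then $X(w)$ is separably uniruled.
\end{proposition}

\begin{proposition}\label{prop:weight}
Suppose that $w$ has no negative chain, that $q\geq h$ and that $\psi(I)=I$. Then there is a rational weight $\lambda$ such that
\begin{enumerate}
\item $\pair{\lambda}{\beta_j^\vee}\geq 1$ for all $j$;
\item $\pair{\lambda}{\sigma(\alpha)^\vee}=1$ for all $\alpha\in I$;
\item the weight $\mu:=F^*(\rho-\lambda)+w\lambda-\rho$ satisfies $\pair{\mu}{\alpha^\vee}>0$ for all $\alpha\in\Pi\setminus I$.
\end{enumerate}
\end{proposition}

\begin{example}
Let $G=SL_n$ be split and $w=s_1s_2\cdots s_{n-1}$, in the usual numbering. Then the simple roots, in order, form one negative chain. Here $X(w)$ is Drinfeld's complement of the rational hyperplanes in $\mathbb{P}^{n-1}$. For the unitary form of $SL_3$ and $w=s_1$, there are two chains and neither is negative. Here $\overline X$ is the Fermat curve of degree $q+1$.
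\end{example}

\subsection{Rational Curves from a Negative Chain}

\begin{proof}[Proof of Proposition \ref{prop:curves}]
Let $(\gamma_0,\dots,\gamma_m)$ be a negative chain. Consider the $\mathbb{P}^1$-bundle
$$M:=\{(x_{-1},x_0)\in X(w)\times\cB\mid\pi_{\{\gamma_0\}}(x_{-1})=\pi_{\{\gamma_0\}}(x_0)\}\longrightarrow X(w),$$
with the diagonal section $x_0=x_{-1}$. The relative position of $(x_0,F(x_{-1}))$ is $w$ or $s_{\gamma_0}w$. Since $w^{-1}(\gamma_0)<0$, we have $s_{\gamma_0}w<w$. Hence the condition $x_0\xrightarrow{w}F(x_{-1})$ defines an open neighborhood $M'$ of the diagonal.

We construct morphisms $x_i:M'\to\cB$ for $0\leq i\leq m$ such that
\begin{equation}\label{eq:induct}
\pi_{\{\gamma_i\}}(x_i)=\pi_{\{\gamma_i\}}(x_{i-1}),\qquad x_i\xrightarrow{w}F(x_{i-1}).
\end{equation}
This holds for $i=0$. Suppose that it holds for some $i<m$. Then $F(x_i)$ and $F(x_{i-1})$ have the same image in $\cP_{\{\sigma(\gamma_i)\}}$, and $w\sigma(\gamma_i)=\gamma_{i+1}$. We apply parts (1) and (2) of Lemma \ref{lem:immersion} with $J=\{\gamma_{i+1}\}$. They show that the pair $(\pi_J(x_i),F(x_i))$ lifts uniquely to a morphism $(x_{i+1},F(x_i)):M'\to\cO(w)$. This is \eqref{eq:induct} for $i+1$. By uniqueness, all the $x_i$ equal $x_{-1}$ on the diagonal.

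By \eqref{eq:induct} for $i=m$, the relative position of $(x_m,F(x_m))$ is $w$ or $ws_{\sigma(\gamma_m)}$. The latter is smaller than $w$, since $w\sigma(\gamma_m)<0$. Hence on a smaller neighborhood $M''$ of the diagonal we get a morphism
$$x_m:M''\to X(w),$$
which is the identity on the diagonal.

The roots $\gamma_1,\dots,\gamma_m$ differ from $\gamma_0$, so $x_m$ and $x_0$ have the same image in $\cP_{\Pi\setminus\{\gamma_0\}}$. The fibers of $\pi_{\{\gamma_0\}}$ embed in this variety. Therefore $x_m$ is an immersion on each fiber of $M''\to X(w)$. Given $x\in X(w)$, choose a smooth locally closed hypersurface $V'\subset X(w)$ through $x$, transverse to the image of the fiber over $x$. We may assume that $M|_{V'}\cong V'\times\mathbb{P}^1$. The resulting rational map $V'\times\mathbb{P}^1\dashrightarrow X(w)$ is \'etale at $(x,x)$.
\end{proof}

\subsection{The Construction of the Weight}

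\begin{proof}[Proof of Proposition \ref{prop:weight}]
Let $C\subset\Pi$ be the union of the chains $(\gamma_0,\dots,\gamma_m)$ with $\psi(\gamma_m)<0$. It contains every simple root $\alpha$ with $\psi(\alpha)<0$. It is disjoint from $I$, which is a union of $\psi$-orbits. Put $\epsilon:=1/(2h)$. For each chain in $C$, choose positive rational numbers $\eta_0,\dots,\eta_m$ with
$$q_{\gamma_0}\eta_0<\epsilon,\qquad q_{\gamma_i}\eta_i<\eta_{i-1}\quad(1\leq i\leq m).$$
We define $\lambda$ by
$$\pair{\lambda}{\sigma(\alpha)^\vee}:=\begin{cases}1+\eta_i&\text{if $\alpha=\gamma_i$ belongs to a chain in $C$,}\\ 1&\text{if }\alpha\in I,\\ \epsilon&\text{for the other }\alpha\in\Pi.\end{cases}$$
Then (2) holds, and all values of $\lambda$ on simple coroots lie in $[\epsilon,1+\epsilon]$.

Call a simple root a \emph{descent} if $w$ makes it negative. Every descent has the form $\sigma(\alpha)$ with $\alpha\in C$, so $\lambda$ is at least $1$ on its coroot. Since $w\beta_j<0$, the support of $\beta_j$ contains a descent. A root and its coroot have the same support, and (1) follows.

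To prove (3), we use \eqref{eq:F} to write
\begin{equation}\label{eq:mu}
\pair{\mu}{\alpha^\vee}=q_\alpha\big(1-\pair{\lambda}{\sigma(\alpha)^\vee}\big)+\pair{\lambda}{w^{-1}\alpha^\vee}-1.
\end{equation}
There are three cases.
\begin{itemize}
\item Let $\alpha=\gamma_i\in C$ with $i\geq 1$. Then $w^{-1}(\alpha)=\sigma(\gamma_{i-1})$, so \eqref{eq:mu} equals $\eta_{i-1}-q_{\gamma_i}\eta_i>0$.
\item Let $\alpha=\gamma_0\in C$, and put $\delta:=w^{-1}(\gamma_0)=\sigma\psi^{-1}(\gamma_0)$. This root is not simple, and it is positive because the chain is not negative. Its support contains a descent, since otherwise the simple root $w(\delta)$ would be a sum of at least two positive roots. The support has at least two elements, so $\pair{\lambda}{\delta^\vee}\geq 1+\epsilon$. Hence \eqref{eq:mu} is at least $\epsilon-q_{\gamma_0}\eta_0>0$.
\item Let $\alpha\notin C\cup I$. The highest coroot $\theta^\vee$ is a sum of $h-1$ simple coroots, and $\sigma(\alpha)^\vee$ is one of them. As $\lambda$ is dominant,
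$$-\pair{\lambda}{w^{-1}\alpha^\vee}\leq\pair{\lambda}{\theta^\vee}\leq(h-2)(1+\epsilon)+\epsilon.$$
Since $q_\alpha\geq h$, the number \eqref{eq:mu} is at least
$$h(1-\epsilon)-(h-2)(1+\epsilon)-\epsilon-1=1-(2h-1)\epsilon>0.$$
\end{itemize}
This proves (3).
\end{proof}

\section{The Proof of Theorem \ref{thm:main}(1) and (2)}\label{sec:proof}

In this section we prove the first two parts of Theorem \ref{thm:main}, together with Corollary \ref{cor:partial}. We assume $\ell\geq 1$, as there is nothing to prove for $w=1$.

\subsection{The Varieties $X_I(w)$}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The first assertion follows from Proposition \ref{prop:curves} and Lemmas \ref{lem:etale} and \ref{lem:uniruled}. Suppose now that $w$ has no negative chain and $q\geq h$. Let $\lambda$ and $\mu$ be as in Proposition \ref{prop:weight}.

We first embed an open part of $X_I(w)$ in $\cZ$. Choose a nonempty irreducible open subset $X^\circ\subset X_I(w)$ over which $\pi_I$ has a section $\tau:X^\circ\to\cB$. By parts (1) and (2) of Lemma \ref{lem:immersion}, the map $x\mapsto(x,F\tau(x))$ lifts to a morphism
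$$\iota:X^\circ\to\cO(w)\subset\cZ,\qquad \pi_Ip_0\iota(x)=x,\qquad p_\ell\iota=F\tau.$$
By the first equality, $\iota$ is an immersion. By the second, $d\iota$ takes values in the relative tangent bundle of $p_\ell$. This bundle has rank $\ell=\dim X^\circ$, so
$$\iota^*\omega_{\cZ/\cB}=\omega_{X^\circ}.$$

Let $V$ be the closure of $\iota(X^\circ)$ in $\cZ$. We claim that every section of $N\omega_{\cZ/\cB}|_V$ is a regular form. Let $R$ be a divisorial valuation ring of $k(X^\circ)$. As $V$ is proper, there is a map $\operatorname{Spec}R\to V$. The induced map $\Omega^1_{\cZ}\otimes R\to\Omega^1_{R/k}$ kills $p_\ell^*\Omega^1_\cB$, because it does so at the generic point and the target is torsion free. Hence it gives a map $\omega_{\cZ/\cB}\otimes R\to\Omega^\ell_{R/k}$, which proves the claim.

By \eqref{eq:total} and \eqref{eq:omega}, we have
$$\omega_{\cZ/\cB}=\cL_\ell(\rho-\lambda)+\cL_0(w\lambda-\rho)+\sum_j\big(\pair{\lambda}{\beta_j^\vee}-1\big)D_j.$$
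By Proposition \ref{prop:weight}(2) and $w^{-1}(I)=\sigma(I)$, the class $\cL(\rho-\lambda)$ descends to $\cP_{\sigma(I)}$ and the class $\cL(w\lambda-\rho)$ descends to $\cP_I$. The identity $\pi_{\sigma(I)}p_\ell=F\pi_Ip_0$ holds on $\iota(X^\circ)$, and hence on $V$. Therefore
$$\omega_{\cZ/\cB}|_V=(\pi_Ip_0)^*\cL(\mu)+\sum_j\big(\pair{\lambda}{\beta_j^\vee}-1\big)D_j|_V.$$
The sum is effective by Proposition \ref{prop:weight}(1), since $V\not\subset D$. The class $\cL(\mu)$ is ample on $\cP_I$ by Proposition \ref{prop:weight}(3), and $\pi_Ip_0$ embeds $\iota(X^\circ)$ in $\cP_I$. Thus for $N$ sufficiently divisible, the ratios of regular forms of degree $N$ generate $k(X^\circ)$. Hence $X_I(w)$ is of general type.
\end{proof}

\subsection{The Varieties $X_J[v]$}

We keep the notation of Corollary \ref{cor:partial}, so that $w^{-1}(J)\subset\Phi^+$. Let $I$ be the largest subset of $J$ with $\psi(I)=I$. The corollary follows from Theorem \ref{thm:main}(1) and the next lemma.

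\begin{lemma}[compare \cite{Bed,LusPar}]
The projection $\cP_I\to\cP_J$ identifies $X_I(w)$ with a dense open subset of $X_J[v]$.
\end{lemma}

\begin{proof}
The set $P_JwB$ is open in $P_JvP_{\sigma(J)}$, so $X_J[v]$ has dimension $\ell(w)$. By Lemmas \ref{lem:immersion}(3) and \ref{lem:etale}, the map $X_I(w)\to X_J[v]$ is \'etale. Its image is $G^F$-stable and hence dense. It remains to show that the map is injective. By Lemma \ref{lem:etale}, it suffices to prove the following: if $x,x'\in X(w)$ and $x\xrightarrow{u}x'$ with $u\in W_J$, then $u\in W_I$.

Since $\ell(uw)=\ell(u)+\ell(w)$, we have $x\xrightarrow{uw}F(x')$. We also have
$$x\xrightarrow{w}F(x)\xrightarrow{\sigma(u)}F(x'),$$
so $uw=wu'$ for some $u'\leq\sigma(u)$. Comparing lengths gives $uw=w\sigma(u)$, and the lengths add on both sides. Write $N(u):=\Phi^+\cap u(-\Phi^+)$. Then
$$N(u)\subset N(uw)=N(w)\sqcup\psi(N(u)).$$
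The roots in $N(u)$ lie in the span of $J$, which contains no root of $N(w)$. Hence $N(u)\subset\psi(N(u))$, and the two sets are equal.

Let $I'\subset J$ be the support of $u$. The span of $N(u)$ is the span of $I'$, and $\psi$ agrees with a linear map up to positive multiples. So $\psi$ preserves the set of roots in the span of $I'$. Moreover, $\psi^{-1}$ keeps the positive ones positive, because $w^{-1}(J)\subset\Phi^+$. Hence $\psi(I')=I'$ and $I'\subset I$.
\end{proof}

\subsection{The Varieties $Y(\dot w)$}

\begin{definition}\label{def:adm}
A nonzero vector $m=(m_j)\in\mathbb{Z}_{\geq0}^\ell$ is \emph{admissible} if
$$\xi(m):=\sum_jm_j\beta_j^\vee\in(F-w^{-1})\Lambda^\vee.$$
We set $|m|:=\sum m_j$ and $n_w:=\max_j\hgt(\beta_j^\vee)$.
\end{definition}

\begin{lemma}\label{lem:lattice}
Let $R$ be a divisorial valuation ring of the function field of a component of $Y(\dot w)$. Let $m_j$ be the order of the pullback of $D_j$ along $\operatorname{Spec}R\to\overline X$. Then $m$ is zero or admissible.
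\end{lemma}

\begin{proof}
The pullback of $\cL(\lambda)$ to $G/U$ has the $G$-invariant trivialization $e_\lambda(gU):=[g,1]$. We have $e_{\lambda+\lambda'}=e_\lambda e_{\lambda'}$ and $F^*e_\lambda=e_{F^*\lambda}$. We regard $e_\lambda$ as a rational section of the pullback of $\cL_0(\lambda)$ to $\operatorname{Spec}R$. Its order is additive in $\lambda$, so it equals $\pair{\lambda}{y}$ for some $y\in\Lambda^\vee$.

By \eqref{eq:total}, the bundle $\cL_\ell(\lambda)-\cL_0(w\lambda)$ on $\cZ$ has a rational section $\delta_\lambda$ with divisor $\sum\pair{\lambda}{\beta_j^\vee}D_j$. This section is $G$-invariant, since its divisor is invariant and $G$ has no nontrivial characters. The pairs $(gU,g'U)$ with $g^{-1}g'\in U\dot wU$ form a single $G$-orbit. On this orbit $\delta_\lambda$ is therefore a nonzero constant multiple of $e_\lambda(g'U)/e_{w\lambda}(gU)$. Putting $g'=F(g)$ and taking orders at $R$, we get
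$$\pair{\lambda}{\xi(m)}=\pair{F^*\lambda-w\lambda}{y}=\pair{\lambda}{F(y)-w^{-1}y}$$
for every weight $\lambda$.
\end{proof}

The next estimate will be proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:short}
Suppose that $q\geq 3$ and that $m$ is admissible. Then either $|m|\geq 3$, or $|m|=2$ and $2\hgt(\xi(m))\geq n_w+4$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We set
$$\epsilon:=\frac{2}{3(n_w+4)},\qquad c_j:=\frac13+\epsilon\hgt(\beta_j^\vee),\qquad \mu:=\Big(\frac23-\epsilon\Big)F^*\rho-\frac43\rho+\epsilon w\rho.$$
On $\overline X$ we have $\cN+D=\cL_0(F^*\rho+\rho)$. Together with \eqref{eq:Xbar} for $\lambda=\epsilon\rho$, this gives
\begin{equation}\label{eq:decomp}
K_{\overline X}+D-\sum_jc_jD_j=\cL_0(\mu)+\frac13\cN.
\end{equation}

Let $\alpha\in\Pi$. If $w^{-1}(\alpha)$ is negative, then $-w^{-1}(\alpha)$ is one of the $\beta_j$. Hence $\pair{w\rho}{\alpha^\vee}\geq-n_w$ in all cases, and
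$$\pair{\mu}{\alpha^\vee}\geq3\Big(\frac23-\epsilon\Big)-\frac43-\epsilon n_w=\epsilon>0.$$
So $\cL(\mu)$ is ample on $\cB$. By Lemma \ref{lem:normal}, the class \eqref{eq:decomp} is big on every component of $\overline X$.

For every admissible $m$, Lemma \ref{lem:short} gives
$$\sum_jc_jm_j=\frac{|m|}{3}+\epsilon\hgt(\xi(m))\geq1.$$
By Lemmas \ref{lem:log} and \ref{lem:lattice}, every section of a sufficiently divisible multiple of \eqref{eq:decomp} pulls back to a regular form on each component of $Y(\dot w)$. Since the class is big and $Y(\dot w)\to X(w)$ is finite and \'etale, $Y(\dot w)$ is of general type.
\end{proof}

\section{Coxeter Elements}\label{sec:cox}

In this section $w=s_1\cdots s_\ell$ is a Coxeter element, so that $\alpha_1,\dots,\alpha_\ell$ represent the $\sigma$-orbits $O_1,\dots,O_\ell$ in $\Pi$. Then $\overline X$ is irreducible \cite{LusCox}. The map $F^*-w$ is invertible on rational weights, because $F^*$ expands lengths and $w$ preserves them. By \eqref{eq:Xbar}, every class $\cL_0(\nu)$ is thus a rational combination of the $D_j$. In particular,
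\begin{equation}\label{eq:Kcox}
K_{\overline X}=\sum_j(b_j-1)D_j,\qquad b_j:=\pair{(F^*-w)^{-1}(F^*\rho-\rho)}{\beta_j^\vee}.
\end{equation}

\begin{theorem}\label{thm:cox}
The Kodaira dimension of $X(w)$ is $-\infty$, $0$ or $\ell$, according as $\min_jb_j$ is less than, equal to or greater than $1$.
\end{theorem}

The proof is given after the construction of some curve classes.

\subsection{Curve Classes Dual to the Boundary}

The classes $H_j:=\cL_0(\omega_{\alpha_j})$ on $\overline X$ are nef.

\begin{lemma}\label{lem:H}
The class $H_j$ is numerically trivial on $D_j$. It is big on every irreducible closed subvariety of $\overline X$ which is not contained in $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:step}, we have $\cL_i(\omega_\alpha)=\cL_{i-1}(\omega_\alpha)$ unless $\alpha=\alpha_i$. By \eqref{eq:F}, we have $\cL_\ell(\omega_{\sigma(\alpha)})=q_\alpha\cL_0(\omega_\alpha)$ on $\overline X$. We apply these rules to $\alpha_j,\sigma(\alpha_j),\dots$ in turn. They show that $\cL_i(\omega_\alpha)$ is a positive integer multiple of $H_j$ for all $i$ and all $\alpha\in O_j$. They also show that
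$$\cL_{j-1}(\omega_{\alpha_j})=H_j,\qquad\cL_j(\omega_{\alpha_j})=Q_jH_j,\qquad Q_j:=\prod_{\alpha\in O_j}q_\alpha>1.$$
As $p_{j-1}=p_j$ on $D_j$, the class $(Q_j-1)H_j$ is trivial on $D_j$.

Formula \eqref{eq:step} for $\lambda=\omega_{\alpha_j}$ reads
\begin{equation}\label{eq:Dj}
(Q_j+1)H_j=D_j+\sum_{\alpha\in\Pi\setminus\{\alpha_j\}}|\pair{\alpha_j}{\alpha^\vee}|\,\cL_{j-1}(\omega_\alpha).
\end{equation}
Let $\Gamma$ be the cone spanned by all the $H_i$ and $D_i$. If $O_i$ and $O_j$ are joined by an edge of the Dynkin diagram, then $(Q_j+1)H_j-H_i\in\Gamma$ by \eqref{eq:Dj}. The diagram is connected, and $\cL_0(\rho)$ is a combination of the $H_i$. Hence $NH_j-\cL_0(\rho)\in\Gamma$ for large $N$. On a subvariety not contained in $D$, every class in $\Gamma$ restricts to the sum of a nef class and an effective class. Moreover, $\cL_0(\rho)$ restricts to a big class, since $p_0$ embeds $X(w)$ in $\cB$. Thus $H_j$ restricts to a big class.
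\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cox}]
Consider the curve classes $C_j:=\prod_{i\neq j}H_i$. They are nonnegative on effective divisors. A top-dimensional product of nef and big classes is positive, by Kodaira's lemma. So Lemma \ref{lem:H} gives:
\begin{itemize}
\item $D_i\cdot C_j=0$ for $i\neq j$;
\item $E\cdot C_j>0$ for every prime divisor $E\not\subset D$;
\item $H_1\cdot C_j>0$.
\end{itemize}
Write $H_1=\sum d_iD_i$. Then $d_j(D_j\cdot C_j)=H_1\cdot C_j>0$, so both $d_j$ and $D_j\cdot C_j$ are positive. By \eqref{eq:Kcox}, the number $K_{\overline X}\cdot C_j$ has the sign of $b_j-1$.

If some $b_j<1$, then no positive multiple of $K_{\overline X}$ is effective. If all $b_j>1$, then $K_{\overline X}-\epsilon H_1$ is effective for small rational $\epsilon>0$, so $K_{\overline X}$ is big. Finally, suppose that the minimum is $b_j=1$. Then a multiple of $K_{\overline X}$ is effective. Any divisor in $|NK_{\overline X}|$ has degree $0$ on $C_j$, and hence is supported on $D$. The members of a linear system of positive dimension cover $\overline X$. Therefore $h^0(NK_{\overline X})\leq1$ for all $N$, and $\kappa=0$.
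\end{proof}

\subsection{Split Groups}

Suppose that $\sigma=1$, and put $a_{ij}:=|\pair{\alpha_i}{\alpha_j^\vee}|$ for $i\neq j$. Then \eqref{eq:Dj} becomes
$$D_i=(q+1)H_i-q\sum_{j<i}a_{ij}H_j-\sum_{j>i}a_{ij}H_j.$$
The $D_i$ are linearly independent by the proof above, and hence so are the $H_j$. Since $\sum b_iD_i=(q-1)\sum H_j$, the numbers $b_j$ are the unique solution of
\begin{equation}\label{eq:system}
(q+1)b_j=q-1+\sum_{i<j}a_{ij}b_i+q\sum_{i>j}a_{ij}b_i.
\end{equation}

\begin{example}\label{ex:SLn}
Let $G=SL_n$ with $n\geq4$, and let $w=s_2s_1s_3s_4\cdots s_{n-1}$. In this example we index the reflections and the $b_i$ by the nodes of the Dynkin diagram. With $b_n:=0$, the system \eqref{eq:system} is
\begin{gather*}
(q+1)b_1=q-1+b_2,\qquad (q+1)b_2=q-1+qb_1+qb_3,\\
(q+1)b_i=q-1+b_{i-1}+qb_{i+1}\qquad(3\leq i\leq n-1).
\end{gather*}
Its solution is given by the first equation and
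$$b_i=n-i+c\,(q^{n-i}-1)\quad(2\leq i\leq n-1),\qquad c:=\frac{(q-1)^2-n}{q^n-1}.$$
We have $b_{n-1}=1+c(q-1)$. If $c\geq0$, then all $b_i\geq1$, and the inequalities are strict if $c>0$. Hence
$$\kappa(X(w))=\begin{cases}n-1&n<(q-1)^2\\0&n=(q-1)^2\\-\infty&n>(q-1)^2.\end{cases}$$
Since $X(w)$ is of general type for large $q$, the element $w$ has no negative chain. Still, for each fixed $q$ the Kodaira dimension is $-\infty$ in large rank.
\end{example}

\appendix

\section{Short Vectors in the Coroot Lattice}\label{sec:app}

We give $\Lambda^\vee$ the $W$-invariant inner product for which the short coroots have length $1$. Then $\|y\|^2$ is a positive integer for every nonzero $y\in\Lambda^\vee$. A coroot has squared length at most $2$, except in type $G_2$, where it is at most $3$.

\begin{proof}[Proof of Lemma \ref{lem:short}]
Write $\xi:=\xi(m)=F(y)-w^{-1}y$. It is a nonzero sum of positive coroots, and $w\xi$ is a sum of negative coroots. In particular $y\neq 0$. We suppose that $|m|\leq2$, so that $\|\xi\|^2\leq12$.

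In the Suzuki--Ree case, $q\geq 3$ implies $q\sqrt p\geq3\sqrt3$. Then $\|\xi\|\geq3\sqrt3-1>2\sqrt3$, which is impossible. Hence $F=q\sigma$.

Put $z:=w^{-1}y$. If $z=\sigma y$, then $\xi=(q-1)\sigma y$ and $w\xi=(q-1)y$. This is impossible, since $\sigma$ preserves positivity. So $z\neq\sigma y$. As $\|z\|=\|\sigma y\|=\|y\|$, we have
\begin{equation}\label{eq:norm}
\|\xi\|^2=(q-1)^2\|y\|^2+q\|\sigma y-z\|^2\geq q^2-q+1.
\end{equation}
It follows that $|m|=2$ and $q=3$. By \eqref{eq:norm}, the number $\|\xi\|^2$ is then $7$ or at least $10$. Outside type $G_2$, a sum of two equal coroots has squared length $4$ or $8$, and a sum of two distinct coroots has squared length at most $6$. Hence $G$ has type $G_2$ and $\sigma=1$.

Let $a$ and $b$ be the short and the long simple coroot, so that
$$\|ia+jb\|^2=i^2-3ij+3j^2.$$
This form does not take the value $2$. Hence \eqref{eq:norm} and $\|\xi\|^2\leq12$ give $\|y\|=\|z\|=1$ and $\|\xi\|^2=7$. If $\hgt(\xi)\geq5$, the lemma holds, because $n_w\leq5$. The only vector $ia+jb$ of squared length $7$ with $i,j\geq0$ and $i+j\leq4$ is $a+2b$. So it remains to treat
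$$\xi=3y-z=a+2b,\qquad\hgt(\xi)=3.$$

The short coroots $\pm a$, $\pm(a+b)$, $\pm(2a+b)$ are distinct modulo $3\Lambda^\vee$. Hence $z=2a+b$ and $y=a+b$, that is, $w(2a+b)=a+b$. The only way to write $\xi$ as a sum of two positive coroots is $b+(a+b)$, so $w(a+b)$ is negative. It is a short coroot at an angle of $60^\circ$ to $w(2a+b)=a+b$, and thus $w(a+b)=-a$. Therefore
$$w(a)=2a+b,\qquad w(b)=-3a-b.$$
The positive coroots made negative by this element are $b$ and $a+b$. Hence $n_w=2$ and $2\hgt(\xi)=n_w+4$.
\end{proof}

\end{document}
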